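# A short proof of the structure theorem for logarithmically sparse matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybak, Battey and Bharath relate the zero rows and columns of a real matrix $L$ to the unit rows and columns of $M=e^L$. We prove their theorem in four short paragraphs from the identity $M-I=FL=LF$, where $F=\sum_{k\ge0}L^k/(k+1)!$. The proof uses no existence, uniqueness or classification theorem for matrix logarithms. It also repairs the converse direction, which can fail when $L$ has a nonzero eigenvalue in $2\pi i\mathbb Z$. Such eigenvalues can always be removed without changing $M$.

## 1. The theorem and its known proofs

Matrices are real and $p\times p$, and $e_1,\dots,e_p$ is the standard basis. Row $j$ of a matrix is a *unit row* if it equals $e_j^{\mathsf T}$. Column $j$ is a *unit column* if it equals $e_j$.

Rybak, Battey and Bharath [1] parametrize covariance matrices through exponentials $M=e^L$, where

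$$L=L(\alpha)=\alpha_1B_1+\dots+\alpha_mB_m\in\mathsf V .$$

The space $\mathsf V$ consists of the symmetric ($\mathsf{Sym}$), skew-symmetric ($\mathsf{Sk}$), lower triangular ($\mathsf{LT}$) or strictly lower triangular ($\mathsf{LT_s}$) matrices. We also allow the space $\mathsf M$ of all matrices. Each canonical basis matrix $B_k$ has the form $e_je_l^{\mathsf T}$ or $e_je_l^{\mathsf T}\pm e_le_j^{\mathsf T}$, and distinct members of a basis have disjoint supports.

Let $d_r^*$ and $d_c^*$ be the numbers of nonzero rows and nonzero columns of $L$. Let $d^*$ be the number of indices $j$ for which row $j$ or column $j$ of $L$ is nonzero. The main theorem of [1] is the following; all numbering and comments refer to the arXiv version.

> **Theorem 4.1 of [1].** The matrix $M=e^L$ is logarithmically sparse, in the sense that $L=L(\alpha)$ with $\|\alpha\|_0=s^*$, if and only if $M$ has $p-d_r^*$ rows of the form $e_j^{\mathsf T}$, all distinct, and $p-d_c^*$ columns of the form $e_j$. Of these, $p-d^*$ coincide after transposition. If $M$ is normal, then $d_r^*=d_c^*=d^*$.

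Here $s^*$ names the number of nonzero coefficients; it is not determined by the other counts (Example 3 below). As the proof in [1] makes explicit, the two directions are these:

- Zero rows and columns of $L$ give unit rows and columns of $M$.
- Unit rows and columns of $M$ give a logarithm with those rows and columns zero.

**Previous proofs.** Battey [2] treated the symmetric case through eigenvectors, and Rybak and Battey [3] treated the skew-symmetric case. Pavlov [4] studies the different problem of entrywise zero patterns in symmetric logarithms.

The only general argument I know is in Appendix G of [1], which sets up seven preliminary lemmas. The central one, Lemma G.6, permutes $L$ into block form and exponentiates it. For the converse, it takes a logarithm $A$ of a diagonal block, inverts $\sum_k A^k/(k+1)!$ to find the off-diagonal block, and appeals to Culver's description of real logarithms [5]. The lemma is applied separately to rows and to columns, and another block decomposition handles their common indices. Normal matrices are treated through their real canonical form (Lemmas G.1–G.3).

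The theory of matrix functions offers a standard shortcut in a special case. The principal logarithm of $M$ is a polynomial $q(M)$, with $q(1)=0$ if $1$ is an eigenvalue [6, Ch. 1]. It therefore annihilates every vector fixed by $M$. This argument needs the construction of that logarithm, and the uniqueness theorem identifying it with $L$. It also misses matrices such as $\operatorname{diag}(-1,-1,1)\in e^{\mathsf{Sk}}$, none of whose real logarithms is a polynomial in the matrix.

**What is new.** The contribution is a shorter proof and a corrected statement.

1. We apply the series $\sum_k z^k/(k+1)!$ to the whole of the given matrix $L$, and use it on both sides. This gives both directions at once, for rows, columns and common indices.
2. We apply normality to $M-I$ instead of transferring it to $L$. The last clause then takes one line.
3. We give a spectral condition that makes the counts exact, and show that some logarithm in the same space always satisfies it. Some condition is needed: the assertion in the proof of Lemma G.6 that *every* real logarithm has the required zero rows is false (Example 1).

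The tools are classical. The function $(e^z-1)/z$ and the criterion for its invertibility are familiar from the derivative of the exponential map. The eigenvalue shift in part (c) below is a variant of the matrix unwinding of Aprahamian and Higham [7]. No result from these references is used in the proof.

## 2. Statement and proof

For a matrix $A$, write

$$R(A)=\{j:e_j^{\mathsf T}A=0\},\qquad C(A)=\{j:Ae_j=0\}.$$

Thus $R(M-I)$ and $C(M-I)$ index the unit rows and unit columns of $M$.

Call $\lambda\in\mathbb C$ *resonant* if $\lambda\ne0$ and $e^\lambda=1$. Call a matrix *nonresonant* if it has no resonant eigenvalue.

**Theorem 1.** *Let $L$ be any real matrix, and let $M=e^L$.*

- **(a)** *$R(L)\subseteq R(M-I)$ and $C(L)\subseteq C(M-I)$.*
- **(b)** *If $L$ is nonresonant, both inclusions are equalities.*
- **(c)** *There is a real nonresonant $L_0$ with $e^{L_0}=M$. It can be taken skew-symmetric if $L$ is.*
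- **(d)** *If $M$ is normal, then $R(M-I)=C(M-I)$.*

**Proof.** (a) Put $F=\sum_{k\ge0}L^k/(k+1)!$. The exponential series gives

$$M-I=FL=LF. \tag{1}$$

So $Le_j=0$ implies $(M-I)e_j=0$, and $e_j^{\mathsf T}L=0$ implies $e_j^{\mathsf T}(M-I)=0$.

(b) Both implications reverse if $F$ is invertible. Suppose $F$ is singular. Its kernel in $\mathbb C^p$ is $L$-invariant, so it contains a vector $v\neq0$ with $Lv=\lambda v$. Here $\lambda\ne0$, since otherwise $Fv=v$. Also $(e^\lambda-1)v=LFv=0$ by (1). Hence $\lambda$ is resonant.

(c) Write $\mathbb C^p=\bigoplus_\lambda G_\lambda$, the sum of the generalized eigenspaces of $L$. Let $S$ act on $G_\lambda$ as the scalar $\lambda$ if $\lambda$ is resonant, and as $0$ otherwise. Then $SL=LS$ and $e^S=I$. The matrix $S$ is real, because conjugation exchanges $G_\lambda$ and $G_{\bar\lambda}$, on which the scalars are conjugate. So $L_0=L-S$ is a real logarithm of $M$, in which every resonant eigenvalue has been moved to $0$. If $L$ is skew-symmetric, the $G_\lambda$ are mutually orthogonal. As the scalars are imaginary, $S$ is then skew-symmetric, and so is $L_0$.

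(d) The matrix $N=M-I$ satisfies $N^{\mathsf T}N=NN^{\mathsf T}$. Comparing $(j,j)$ entries shows that column $j$ and row $j$ of $N$ have the same length. ∎

Translating this into the notation of [1] gives their theorem.

**Corollary 2.** *Let $\mathsf V$ be any matrix space with a basis $B_1,\dots,B_m$ whose members have disjoint supports. Let $L=L(\alpha)\in\mathsf V$ and $M=e^L$.*

1. *$M$ has at least $p-d_r^*$ unit rows, at least $p-d_c^*$ unit columns, and at least $p-d^*$ indices carrying both.*
2. *If $L$ is nonresonant, all three counts are exact. A given row or column of $M$ is then a unit row or column if and only if $\alpha_k=0$ for every $B_k$ having a nonzero entry in it. If in addition $M$ is normal, then $d_r^*=d_c^*=d^*$.*
3. *If $\mathsf V$ is $\mathsf{Sym}$, $\mathsf{LT}$ or $\mathsf{LT_s}$, every $L\in\mathsf V$ is nonresonant. If $\mathsf V$ is $\mathsf{Sk}$ or $\mathsf M$, every $M\in e^{\mathsf V}$ has a nonresonant logarithm in $\mathsf V$.*

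**Proof.** By definition,

$$|R(L)|=p-d_r^*,\qquad |C(L)|=p-d_c^*,\qquad |R(L)\cap C(L)|=p-d^*.$$

So part 1 is (a). Part 2 follows from (b) and (d), since basis matrices with disjoint supports cannot cancel. Part 3 follows from (c) and the fact that real symmetric and real triangular matrices have real eigenvalues. ∎

Both directions therefore hold in every space considered in [1], with no restriction on $M\in e^{\mathsf V}$, and with one logarithm serving for rows and columns simultaneously.

Among the four spaces of [1], only $\mathsf{Sk}$ can require a change of logarithm. Even there, $d_r^*=d_c^*=d^*$ holds for every $L$, because $L^{\mathsf T}=-L$. No change is needed when $\|L\|_2<2\pi$. This includes the domain $\|L\|_2<\ln 2$ used for that parametrization in [1, Proposition C.4].

**Remark (avoiding eigenvalues).** For the four spaces of [1], the conclusion about rows and columns needs no spectral theory at all. Note that $F=\int_0^1e^{tL}\,dt$.

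- If $L$ is triangular, then $F$ is triangular with positive diagonal, so it is invertible.
- If $L$ is symmetric, then $x^{\mathsf T}Fx=\int_0^1\|e^{tL/2}x\|^2\,dt>0$ for real $x\ne0$, so $F$ is invertible.
- If $L$ is skew-symmetric, it preserves $W=\ker(M-I)$, and hence also $W^\perp$. Let $L_0$ be $0$ on $W$ and $L$ on $W^\perp$. Then $L_0$ is skew-symmetric, $e^{L_0}=M$, and $C(M-I)\subseteq C(L_0)$. Part (a) gives equality. The same equality holds for rows by (d), since $M$ is orthogonal.

## 3. Stronger readings are false

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $E_{jk}=e_je_k^{\mathsf T}$.

**Example 1: the counts are not exact for every logarithm.** The matrix $L=2\pi J\in\mathsf{Sk}$ has no zero row or column, but $e^L=I$. By (1), $F=0$. This also contradicts the claim in [1, Lemma G.5] that $F$ is always invertible. The same matrix appears in [1, Appendix C] as an example of non-injectivity.

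**Example 2: the normal clause does not hold for every logarithm in $\mathsf M$.** The matrix

$$L=2\pi\begin{pmatrix}0&-1&1\\1&0&0\\0&0&0\end{pmatrix}$$

has distinct eigenvalues $0$ and $\pm2\pi i$. Hence $e^L=I$, which is normal, while $d_r^*=2$ and $d_c^*=3$. In particular $L$ is not normal, contrary to [1, Lemma G.3].

**Example 3: the pattern of $M$ does not determine $s^*$.** For $p=3$, take $L_t=E_{21}+E_{32}+tE_{31}\in\mathsf{LT_s}$. Then

$$e^{L_t}=I+E_{21}+E_{32}+(t+\tfrac12)E_{31}.$$

The cases $t=0$ and $t=1$ have the same zero entries, unit rows and unit columns. Their values of $s^*$ are $2$ and $3$.

**Example 4: in an arbitrary space, the new logarithm may have to leave the space.** For $p=3$, let

$$\mathsf V=\operatorname{span}(E_{12},E_{21},E_{13},E_{33}),\qquad L=2\pi(E_{21}-E_{12})+E_{13}+E_{33}.$$

Columns 1 and 2 of $M=e^L$ are unit columns, and $M_{33}=\exp(1)$. Suppose a logarithm of $M$ in $\mathsf V$ had these two columns zero. Its second row would then be zero, so $e_2^{\mathsf T}M=e_2^{\mathsf T}$ by (a).

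The space of row vectors fixed by $M$ is closed under right multiplication by $L$. It would therefore contain $e_2^{\mathsf T}L=2\pi e_1^{\mathsf T}$ and $e_1^{\mathsf T}L=e_3^{\mathsf T}-2\pi e_2^{\mathsf T}$. This forces $M=I$, a contradiction.

## 4. Two further consequences

Neither of the following is needed for the theorem.

**Proposition 3.** *The matrix $L_0$ constructed in Theorem 1(c) is a real linear combination of $L,L^3,L^5,\dots$. It therefore stays in any space that contains $L$ and is closed under odd powers, including any matrix algebra containing $L$.*

**Proof.** Let $\Lambda$ consist of the eigenvalues of $L$ and their negatives. Put $c_\lambda=\lambda$ for resonant $\lambda$, and $c_\lambda=0$ otherwise. By the Chinese remainder theorem, there is a unique complex polynomial $q$ of degree less than $p|\Lambda|$ such that

$$q(z)\equiv c_\lambda \pmod{(z-\lambda)^p}\qquad\text{for all }\lambda\in\Lambda .$$

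Then $q(L)$ acts as $c_\lambda$ on $G_\lambda$, so $q(L)=S$. The polynomials $\overline{q(\bar z)}$ and $-q(-z)$ satisfy the same congruences. By uniqueness, $q$ is real and odd. ∎

Identity (1) also handles approximate zeros.

**Proposition 4.** *If $L$ is nonresonant, then for every $j$,*

$$\|F^{-1}\|_2^{-1}\,\|Le_j\|\;\le\;\|Me_j-e_j\|\;\le\;\|F\|_2\,\|Le_j\|,$$

*and likewise for rows. Suppose $L$ is symmetric and the eigenvalues of $M$ lie in $[a,b]\subset(0,\infty)$. Then the two constants may be replaced by $(a-1)/\log a$ and $(b-1)/\log b$, each read as $1$ when its argument is $1$.*

**Proof.** The inequalities follow from $(M-I)e_j=F(Le_j)$ and $e_j^{\mathsf T}(M-I)=(e_j^{\mathsf T}L)F$. If $L$ is symmetric, so is $F$. Its eigenvalues are $\int_0^1\mu^t\,dt=(\mu-1)/\log\mu$, where $\mu$ runs over the eigenvalues of $M$. This function of $\mu$ is positive and increasing. ∎
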